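\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\tZ{\tilde Z}
\def\tp{\operatorname{tp}}
\def\red{^{\mathrm{red}}}
\let\sminus\smallsetminus
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{Oka's conjecture in degrees prime to six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H30; Secondary 14H50, 32S55}

\begin{abstract}
By a theorem of Degtyarev, conjectured by Oka, an irreducible plane sextic is of torus type if and only if its Alexander polynomial is nontrivial. We prove the same statement in degree $pq$ for any two distinct primes $p,q\ge5$, with no restriction on the singularities. More generally, for each $m$ prime to $6$, we find the equations of all reduced curves of degree $m$ whose Alexander polynomial vanishes at a primitive $m$-th root of unity. Counterexamples are constructed in degrees $12$ and $15$.
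\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
Let $p,q\ge2$ be coprime integers. A reduced complex plane curve of degree $pq$ is of \emph{torus type $(p,q)$} if it has an equation
\[
f^p+g^q=0,\qquad \deg f=q,\quad \deg g=p.
\]
These curves go back to O.~Zariski \cite{Zariski} for $(p,q)=(2,3)$ and to M.~Oka \cite{Oka} in general. The Alexander polynomial $\Delta_C(t)$ of such a curve $C$ is divisible by
\[
\Delta_{p,q}(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}.
\]

Oka conjectured, see \cite{EO}, that an irreducible sextic with $\Delta_C\ne1$ must be of torus type. A.~Degtyarev proved this for sextics with simple singularities, using $K3$-surfaces \cite{D1}, and completed the proof in \cite{D2}. The criterion of \cite{D1} in terms of triple coverings was extended to reducible sextics by Ishida--Tokunaga \cite{IT} and Shirane \cite{Shirane}.

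All these arguments are specific to degree six. In higher degrees, Cogolludo--Libgober \cite{CL} and Kloosterman \cite{K} relate the roots of $\Delta_C$ of order six to \emph{quasi-toric} relations $f^2+g^3=h^6F$, where $F$ is the equation of $C$; the factor $h$ cannot be removed in general. For roots of other orders, Artal--Cogolludo--Libgober \cite{ACL} give sufficient conditions for a curve to belong to an orbifold pencil, together with a cyclic multiple plane whose irregularity does not come from a pencil. Thus, one cannot expect an arbitrary root of $\Delta_C$ to impose a special shape on the equation.

We show that Degtyarev's theorem nevertheless holds, word for word, in infinitely many degrees. The singularities are arbitrary in all statements below.

\begin{theorem}[see Theorem \ref{th.irr}]\label{main.1}
Let $p,q\ge5$ be distinct primes. An irreducible plane curve $C$ of degree $pq$ is of torus type if and only if $\Delta_C(t)\ne1$.
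\end{theorem}

For irreducible sextics, as well as in Theorem \ref{main.1}, the condition $\Delta_C\ne1$ means that $\Delta_C$ has a root whose order equals $\deg C$. In this form, the statement extends to all degrees prime to $6$ and to reducible curves.

\begin{theorem}[see Theorems \ref{th.red} and \ref{th.irr}]\label{main.2}
Let $C$ be a reduced plane curve of degree $m>1$ prime to $6$. Then $\Delta_C$ vanishes at a primitive $m$-th root of unity if and only if $C$ has an equation
\[
f^\varepsilon g^\delta(f^p+\lambda_1g^q)\cdots(f^p+\lambda_sg^q)=0
\]
as in Definition \ref{def.gen}. For an irreducible curve, this means that $C$ is of torus type.
\end{theorem}

The restriction on the degree cannot be dropped, nor can it be weakened to ``$m$ is odd''.

\begin{theorem}[see Theorem \ref{th.examples}]\label{main.3}
There are irreducible curves of degrees $12$ and $15$ which are not of torus type, although their Alexander polynomials are divisible by $\Delta_{3,4}$ and $\Delta_{3,5}$, respectively.
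\end{theorem}

\subsection{Other results}
Using the whole polynomial $\Delta_{p,q}$, one can reach other degrees. Theorem \ref{th.pq} states that an irreducible curve $C$ of degree $pq$ is of torus type $(p,q)$ if and only if $\Delta_{p,q}\mid\Delta_C$, provided that $p$ and $q$ are odd and at least $5$. For the other coprime pairs, we prove this criterion only under the assumption that $C$ is not too close to a free curve. The following statement is thus left unproved.

\begin{conjecture}
If $1/p+1/q<1/2$, the criterion holds for all irreducible curves of degree $pq$.
\end{conjecture}

We also extend to all degrees the relation $\Delta_C\mid(t^2-t+1)^3$, known for irreducible sextics \cite{D0}, see Theorem \ref{th.mult}.

The proofs follow de Franchis's approach to double planes: one produces a pencil by showing that two holomorphic $1$-forms on a cyclic covering have zero product; see \cite{CC} and \cite{ACL} for other cyclic coverings. The relation between such forms and Jacobian syzygies is also well known, see, e.g., \cite{DS}. We add two observations. First, the Galois conjugates of a primitive root that lie closest to $-1$ give syzygies whose degrees are too small for them to be independent. Second, the resulting pencil has such a small degree that no factor $h$ can appear.

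\subsection{Contents of the paper}
Notation and standard facts are collected in \S\ref{S.prelim}. In \S\ref{S.pencils} we prove the vanishing lemma for products of forms and describe the pencils. The extended versions of Theorems \ref{main.1} and \ref{main.2} are stated and proved in \S\ref{S.torus}. The counterexamples are constructed in \S\ref{S.examples}.

\section{Preliminaries}\label{S.prelim}

\subsection{Basic notation}
Let $R=\C[x_0,x_1,x_2]$, and let $C=\{F=0\}\subset\PP^2$ be a reduced curve of degree $m\ge3$. Put $\zeta=\exp(2\pi i/m)$. We denote by $\mu_m$ the group generated by $\zeta$ and by $\Phi_n$ the $n$-th cyclotomic polynomial. The Euler vector field on $\C^3$ is $E$, and $\iota$ stands for contraction. In the degree of a homogeneous polynomial differential form, each $dx_i$ counts with weight $1$.

For $n\ge3$, let $\nu(n)$ be the smallest integer that is greater than $n/2$ and prime to $n$. Then $\nu(n)<n$ and
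\begin{equation}\label{eq.nu}
\nu(n)=\begin{cases}
(n+1)/2,&\text{if $n$ is odd},\\
n/2+1,&\text{if $n\equiv0\bmod4$},\\
n/2+2,&\text{if $n\equiv2\bmod4$}.
\end{cases}
\end{equation}

\subsection{The cyclic multiple plane}
Let $Z\subset\PP^3$ be the normal surface $w^m=F$, and let $\tZ$ be its minimal resolution. The deck translation $\tau\colon w\mapsto\zeta^{-1}w$ generates an action of $\mu_m$ on $Z$ and $\tZ$. Identify $C$ with $\{w=0\}\subset Z$. The \emph{Alexander polynomial} $\Delta_C$ is the characteristic polynomial of $\tau$ on $H^1(Z\sminus C;\mathbb Q)$. We denote by $s(C)$ the multiplicity of $\Phi_m$ in $\Delta_C$. For $0<j<m$, put
\[
V_j=\{\omega\in H^0(\tZ,\Omega^1)\mid\tau^*\omega=\zeta^j\omega\}.
\]

\begin{lemma}[cf.\ Libgober \cite{L}]\label{l.dim}
If $\zeta^j$ has order $n>1$, then $\dim V_j+\dim V_{m-j}$ equals the multiplicity of $\Phi_n$ in $\Delta_C$.
\end{lemma}

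\begin{proof}
With complex coefficients, there is an equivariant exact sequence
\[
0\to H^1(\tZ)\to H^1(Z\sminus C)\to\textstyle\bigoplus_D\C[D]\to H^2(\tZ),
\]
where $D$ runs over the exceptional curves and the proper transforms of the components of $C$. The exceptional curves are independent in $H^2(\tZ)$. Hence the kernel of the last map projects injectively to the span of the components of $C$, on which $\tau$ acts trivially. Thus the $\zeta^j$-eigenspace of $H^1(Z\sminus C)$ is that of $H^1(\tZ)$, which is $V_j\oplus\overline{V_{m-j}}$. Since $\Delta_C\in\mathbb Q[t]$, all roots of order $n$ have the same multiplicity.
\end{proof}

\begin{theorem}[Zariski; see \cite{AD} for a proof]\label{th.Zariski}
If $C$ is irreducible, then $\Delta_C(1)=\pm1$. In particular, no root of $\Delta_C$ has order $1$ or a prime power. \qed
\end{theorem}

A \emph{fibration} is a morphism with connected fibers onto a smooth projective curve.

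\begin{theorem}[Castelnuovo--de Franchis; see {\cite[Chapter X]{B}}]\label{th.CdF}
Let $\omega,\omega'$ be linearly independent holomorphic $1$-forms on a smooth projective surface. If $\omega\wedge\omega'=0$, then both forms are pull-backs of holomorphic forms under one fibration. \qed
\end{theorem}

\subsection{Cyclic coverings of the line}\label{s.line}
Let $B\to\PP^1$ be a connected $\mu_m$-covering with $k$ branch points, of ramification indices $m_1,\dots,m_k$. Then
\[
2g(B)-2=m\chi,\qquad\text{where}\quad \chi=k-2-\textstyle\sum_i1/m_i.
\]
For $0<j<m$, the eigenvalue $\zeta^j$ has multiplicity $\#\{i: m_i\nmid j\}-2$ in $H^1(B)$, as one sees from the Euler characteristic of the corresponding local system of rank one. In particular, each primitive $m$-th root of unity has multiplicity $k-2$.

\subsection{Syzygies}\label{s.syz}
A \emph{syzygy} of degree $r$ is a triple $\sigma$ of forms of degree $r$ such that $\sigma\cdot\nabla F=0$. The partial derivatives of $F$ have no common factor. Hence, for two syzygies $\sigma,\sigma'$ of degrees $r,r'$, the cross product has the form
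\begin{equation}\label{eq.cross}
\sigma\times\sigma'=A\,\nabla F,\qquad A\in R,\quad\deg A=r+r'-m+1.
\end{equation}
The \emph{type} $\tp(C)\ge0$ is the minimum of $r+r'-m+1$ over all pairs with $\sigma\times\sigma'\ne0$. This invariant is due to Abe--Dimca--Pokora \cite{ADP}; it vanishes exactly for free curves. The Koszul syzygies have degree $m-1$ and span a module of rank two. Therefore, $\tp(C)\le r$ whenever there is a nonzero syzygy of degree $r$.

\section{Holomorphic forms and pencils}\label{S.pencils}

\subsection{Products of forms}

\begin{lemma}\label{l.wedge}
To each $\omega\in V_j$ one can assign, linearly in $\omega$, a syzygy $\sigma(\omega)$ of degree $j-2$, so that $\sigma(\omega)\times\sigma(\omega')=0$ implies $\omega\wedge\omega'=0$. In particular, $V_j\wedge V_{j'}=0$ whenever
\[
j+j'\le m+2+\tp(C).
\]
\end{lemma}

\begin{proof}
The product $w^j\omega$ is $\tau$-invariant. Hence it is the pull-back of a rational section $\eta$ of $\Omega^1_{\PP^2}(j)$, regular outside $C$. Near a smooth point of $C$, work in an affine chart and choose local coordinates $(u,v)$ with $u=F=w^m$. If $\eta=a\,du+b\,dv$, then
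\[
\omega=ma\,w^{m-1-j}\,dw+b\,w^{-j}\,dv.
\]
The orders of $a$ and $b$ along $\{w=0\}$ are multiples of $m$. Since $\omega$ is holomorphic and $0<j<m$, these orders are nonnegative. Thus $\eta$ is regular in codimension one, hence everywhere. In other words, $\eta$ is a polynomial $1$-form of degree $j$ on $\C^3$ with $\iota_E\eta=0$. By Cartan's formula, $\iota_E\,d\eta=j\eta$.

A holomorphic form on $\tZ$ is closed. Hence $d(F^{-j/m}\eta)=0$, that is,
\[
mF\,d\eta=j\,dF\wedge\eta.
\]
It follows that $dF\wedge d\eta=0$, so that the three coefficients of $d\eta$ form a syzygy $\sigma(\omega)$ of degree $j-2$. If $d\eta$ and $d\eta'$ are linearly dependent over $R$, then so are their contractions $j\eta$ and $j'\eta'$, and $\omega\wedge\omega'=0$. The last statement follows from the definition of $\tp(C)$.
\end{proof}

\subsection{The pencil of a fibered form}\label{s.pencil}
Call a nonzero form $\omega\in V_j$ \emph{primitive} if $j$ is prime to $m$, and \emph{fibered} if it is the pull-back of a holomorphic form under a fibration $\varphi\colon\tZ\to B$. The fibration is determined by $\omega$, as its general fibers are leaves of $\omega$. By Theorem \ref{th.CdF}, every holomorphic form $\omega'$ with $\omega\wedge\omega'=0$ then comes from the same curve $B$.

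In this section and the next one, we fix a primitive fibered form $\omega$. Since $\varphi$ is unique, $\mu_m$ acts on $B$. This action is faithful because $\omega$ is primitive. The curve $B/\mu_m$ is dominated by $\PP^2$, hence rational, and we obtain a pencil
\[
\psi\colon\PP^2\dashrightarrow B/\mu_m=\PP^1
\]
without fixed components. Its general member is irreducible, being the image of a general fiber of $\varphi$. Let $n$ be the degree of the pencil. We identify its members with their equations.

The next lemma is classical.

\begin{lemma}\label{l.powers}
At most two members of the pencil are proper powers. If there are two, their exponents are coprime.
\end{lemma}

\begin{proof}
Otherwise, there is a connected Galois covering $B'\to\PP^1$ of degree greater than one, branched only at such members, whose ramification indices divide the corresponding exponents. Its normalized pull-back under $\psi$ is unramified over $\PP^2$ minus a finite set, hence trivial. Then $\psi$ factors through $B'$, and the general member is reducible.
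\end{proof}

Choose $v\in\C(B)^*$ with $\tau^*v=\zeta^{-1}v$. Then $v^m$ is a rational function on $\PP^1$, so that $v^m=\prod P_i^{a_i}$ for some distinct members $P_i$, with $\sum a_i=0$. Number the members so that $m\nmid a_i$ exactly for $i=1,\dots,k$. These $k$ members, which we call \emph{special}, are the branch points of $B\to\PP^1$. The ramification index $m_i$ is the order of $a_i$ in $\Z/m\Z$. Since $g(B)\ge1$, we have $k\ge3$ and $\chi\ge0$, see Section \ref{s.line}.

The function $vx_0/w$ is $\tau$-invariant, and so it belongs to $\C(\PP^2)$. Hence the divisors $\sum a_i\{P_i=0\}$ and $C$ are congruent modulo $m$. It follows that each component of $C$ lies in a special member. Moreover, if $\Gamma$ is a component of multiplicity $e$ in $P_i$, then $a_ie\equiv1\bmod m$ for $\Gamma\subset C$, and $a_ie\equiv0\bmod m$ otherwise. Thus there are two kinds of special members.
\begin{itemize}
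\item A member of the \emph{first kind} contains a component of $C$. Then $m_i=m$ and
\[
P_i=F_i^{e_i}H_i^m,\qquad 0<e_i<m,\quad a_ie_i\equiv1\bmod m,
\]
where $F_i=\gcd(F,P_i)$ and $H_i\in R$. Put $d_i=\deg F_i>0$ and $h_i=\deg H_i$. One has $\sum d_i=m$ and $n=e_id_i+mh_i$.
\item A member of the \emph{second kind} contains no component of $C$. It is an $m_i$-th power, $m_i\ge2$.
\end{itemize}
By Lemma \ref{l.powers}, there are at most two members of the second kind. In particular,
\begin{equation}\label{eq.irr}
\text{if $C$ is irreducible, then $k=3$ and two members are of the second kind.}
\end{equation}

\subsection{The degree of the pencil}
We start with a degree count in the style of Darboux.

\begin{lemma}\label{l.Darboux}
If $n>1$, there is an integer $j_0\ge\max\{3,\tp(C)+2\}$ such that
\[
(k-2)n+j_0=\sum_{i=1}^k\deg P_i\red\qquad\text{and}\qquad n\chi+j_0\le m-1.
\]
\end{lemma}

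\begin{proof}
Up to a scalar, the form $P\,dQ-Q\,dP$ does not depend on the choice of a basis $P,Q$ of the pencil. Taking $P=P_i$, we see that it is divisible by $P_i/P_i\red$. Divide it by the product of these $k$ coprime factors, and let $\eta_0$ be the quotient and $j_0$ its degree. The equality in the statement is then clear.

For a member of the first kind, $\deg P_i\red\le d_i+h_i\le d_i+(n-d_i)/m$. For a member of the second kind, $\deg P_i\red\le n/m_i$. Summing up, we get $(k-2)n+j_0\le m-1+n\sum1/m_i$, which is the required inequality.

Since $\eta_0\ne0$ and $\iota_E\eta_0=0$, one has $j_0\ge2$. If $j_0=2$, then $\eta_0=x_0\,dx_1-x_1\,dx_0$ in suitable coordinates; the general member is a line, and $n=1$. Hence $j_0\ge3$.

Finally, write $\eta_0=\iota_E\iota_X\Omega$, where $\Omega=dx_0\wedge dx_1\wedge dx_2$ and $X$ is a vector field with coefficients of degree $j_0-2$. If $\Gamma$ is an irreducible factor of $P_i$ of multiplicity $e$, then $\Gamma^e$ divides $d\Gamma\wedge(P_i\,dQ-Q\,dP_i)$, and so $\Gamma$ divides $d\Gamma\wedge\eta_0$. Hence $F$ divides
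\[
dF\wedge\eta_0=mF\,\iota_X\Omega-X(F)\,\iota_E\Omega.
\]
Thus $F\mid X(F)$, and $X-\frac{X(F)}{mF}E$ is a nonzero syzygy of degree $j_0-2$. By Section \ref{s.syz}, $\tp(C)\le j_0-2$.
\end{proof}

\begin{lemma}\label{l.h=0}
Assume that either $m\ge5$ is odd, or $C$ is irreducible and $\tp(C)\ge4$. Then $h_i=0$ for all members of the first kind.
\end{lemma}

\begin{proof}
Suppose that some $h_i$ is positive. Then $n>m$, and Lemma \ref{l.Darboux} gives $n\chi\le m-4$.

\emph{Case 1: $k=3$, and $P_1,P_2$ are of the second kind.} The orders $m_1,m_2$ of $a_1,a_2$ are coprime, and $a_3\equiv-a_1-a_2$ has order $m$. Hence $m=m_1m_2$. Both $m_1$ and $m_2$ divide $n$, so that $n\ge2m$. Since $m\chi=m-m_1-m_2-1\ge0$, Lemma \ref{l.Darboux} yields
\[
j_0\le m-1-2(m-m_1-m_2-1)=5-(m_1-2)(m_2-2).
\]
If $m$ is odd, the right hand side is at most $2$, whereas $j_0\ge3$. If $\tp(C)\ge4$, then $j_0\ge6$, which is impossible as well.

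In view of \eqref{eq.irr}, we can assume from now on that $m$ is odd. Then all $m_i$ are odd.

\emph{Case 2: $k\ge4$, or all special members are of the first kind.} For $k\ge4$, one has $\chi\ge2-\frac13-\frac15-\frac2m$. For three members of the first kind, $\chi=1-\frac3m$. In both cases $n\chi>m\chi>m-4$, a contradiction.

\emph{Case 3: $k=3$, and only $P_3$ is of the second kind.} Here $\chi\ge\frac23-\frac2m$, and therefore $m<n<\frac32m$. We can assume that $d_2>m/2$. The relation $n=e_2d_2+mh_2$ forces $h_2=0$ and $e_2=2$. Hence $h_1=1$, $d_1>m/4$, and
\[
e_1d_1=n-m=m-2d_1.
\]
It follows that $e_1=1$, $d_1=m/3$, and $n=4m/3$. This is already a contradiction if $3\nmid m$. In general, $a_1\equiv2a_2\equiv1$ implies $2a_3\equiv-3$, so that $m_3=m/3$ and $m\ge9$. Then the equality in Lemma \ref{l.Darboux} gives
\[
\tfrac43m+3\le(d_1+1)+d_2+n/m_3=m+5,
\]
that is, $m\le6$, a contradiction.
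\end{proof}

\subsection{Curves of generalized torus type}

\begin{definition}\label{def.gen}
A reduced curve is of \emph{generalized torus type} if it has an equation
\begin{equation}\label{eq.gen}
F=f^\varepsilon g^\delta\prod_{i=1}^s(f^p+\lambda_ig^q),\qquad s\ge1,
\end{equation}
where $p,q\ge1$ are coprime, $f$ and $g$ are forms of degrees $q$ and $p$, the numbers $\lambda_i\in\C^*$ are distinct, and $\varepsilon,\delta\in\{0,1\}$. We require that $\varepsilon=1$ if $p=1$, and $\delta=1$ if $q=1$.
\end{definition}

If $C$ is irreducible, then $\varepsilon=\delta=0$, $s=1$, and $p,q\ge2$. Thus, for irreducible curves, this notion coincides with that of torus type.

\begin{proposition}\label{p.easy}
If a reduced curve $C$ is given by \eqref{eq.gen}, then $s(C)\ge s$.
\end{proposition}

\begin{proof}
Let $G(u,v)=u^\varepsilon v^\delta\prod(u^p+\lambda_iv^q)$, and let $B$ be the smooth projective model of the Milnor fiber $\{G=1\}$. The group $\mu_m$ acts on $B$ with weights $(q,p)$, and the quotient map is $u^p/v^q$. The ends of $\{G=1\}$ correspond to the branches of $\{G=0\}$ and are fixed by $\mu_m$. If $\varepsilon=0$, the points with $u=0$ have stabilizer $\mu_p\ne1$, and similarly for $\delta=0$. Hence there are $s+2$ branch points, namely $0$, $\infty$, and the $-\lambda_i$. By Section \ref{s.line}, $\zeta$ has multiplicity $s$ in $H^1(B)$.

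Since $F$ is reduced, $f$ and $g$ are coprime. Therefore $(u,v)=(f/w^q,g/w^p)$ is a dominant equivariant rational map to $B$, and $H^1(B)$ embeds into $H^1(\tZ)$.
\end{proof}

\begin{proposition}\label{p.normal}
Assume that either $m\ge5$ is odd, or $C$ is irreducible and $\tp(C)\ge4$. If there is a primitive fibered form, then $C$ has an equation \eqref{eq.gen} such that $s=k-2$ and the pencil $\psi$ is spanned by $f^p$ and $g^q$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.powers}, we can assume that none of $P_3,\dots,P_k$ is a proper power. These members are of the first kind. By Lemma \ref{l.h=0}, they satisfy $P_i=F_i$ and $a_i\equiv1$.

Write $P_1=f^p$ and $P_2=g^q$ with $p,q\ge1$ maximal; these exponents are coprime. If $P_1$ is of the first kind, put $\varepsilon=1$; in this case $p=e_1$ and we can take $f=F_1$. Otherwise, put $\varepsilon=0$; in this case $m_1\mid p$. Define $\delta$ in the same way for $P_2$. In all cases,
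\[
a_1p\equiv\varepsilon,\qquad a_2q\equiv\delta\pmod m.
\]
After rescaling $f$, we obtain \eqref{eq.gen} with $s=k-2$, except that we only know that $\deg f=\kappa q$ and $\deg g=\kappa p$ for some integer $\kappa\ge1$. However,
\[
m/\kappa=\varepsilon q+\delta p+spq\equiv pq(a_1+\dots+a_k)\equiv0\pmod m.
\]
Hence $\kappa=1$.
\end{proof}

\section{Criteria for torus type}\label{S.torus}

\subsection{The statements}

\begin{theorem}\label{th.red}
Let $C$ be a reduced curve of degree $m>1$ prime to $6$. Then $\Phi_m\mid\Delta_C$ if and only if $C$ is of generalized torus type. In this case, $s(C)$ is the largest value of $s$ in the representations \eqref{eq.gen}.
\end{theorem}

In particular, for a reduced curve of prime degree $m\ge5$, the polynomial $\Delta_C$ is a power of $t-1$ unless the curve has the form \eqref{eq.gen}.

\begin{theorem}\label{th.irr}
Let $m=6$, or let $m>1$ be prime to $6$. For an irreducible curve $C$ of degree $m$, the following conditions are equivalent:
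\begin{enumerate}
\item $C$ is of torus type;
\item $\pi_1(\PP^2\sminus C)$ has a quotient $(\Z/p\Z)*(\Z/q\Z)$ with $p,q\ge2$ coprime and $pq=m$;
\item $\Phi_m\mid\Delta_C$.
\end{enumerate}
If $m$ is a product of two distinct primes, they are also equivalent to $\Delta_C\ne1$.
\end{theorem}

The case $m=6$ is Degtyarev's theorem \cite{D1,D2}. We include it for completeness and do not prove it again.

\begin{theorem}\label{th.pq}
Let $p,q\ge2$ be coprime, and let $C$ be an irreducible curve of degree $pq$. Assume that either $p$ and $q$ are odd and at least $5$, or $\tp(C)\ge4$. Then $C$ is of torus type $(p,q)$ if and only if $\Delta_{p,q}\mid\Delta_C$.
\end{theorem}

\begin{theorem}\label{th.mult}
Let $C$ be an irreducible curve of any degree $m\ge3$. Then $s(C)\le3$. If $m\not\equiv2\bmod4$, then $s(C)\le1$.
\end{theorem}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{th.red}]
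In view of Proposition \ref{p.easy}, it suffices to find, for a curve with $s(C)\ge1$, a representation \eqref{eq.gen} with $s=s(C)$.

The four integers $(m\pm1)/2$ and $(m\pm3)/2$ lie strictly between $0$ and $m$ and are prime to $m$. By Lemma \ref{l.dim}, there are nonzero forms
\[
\omega\in V_j,\quad j\in\{(m\pm1)/2\},\qquad\text{and}\qquad\omega'\in V_{j'},\quad j'\in\{(m\pm3)/2\}.
\]
They are linearly independent, since $j\ne j'$. As $j+j'\le m+2$, Lemma \ref{l.wedge} gives $\omega\wedge\omega'=0$. By Theorem \ref{th.CdF}, the primitive form $\omega$ is fibered, and Proposition \ref{p.normal} provides a representation with $s=k-2$.

By Lemma \ref{l.wedge} again, every form in $V_j\oplus V_{m-j}$ has zero product with $\omega$ and hence comes from $B$. Thus $s(C)$ is the multiplicity of $\zeta^j$ in $H^1(B)$, which is $k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.irr}]
A general curve of torus type $(p,q)$ has group $(\Z/p\Z)*(\Z/q\Z)$, see \cite{Oka,N}. The group of a reduced curve maps onto that of any small perturbation \cite{Zariski}. Hence (1) implies (2).

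An epimorphism as in (2) induces an isomorphism of the abelianizations and an epimorphism of the commutator subgroups. Hence $\Delta_C$ is divisible by the Alexander polynomial $\Delta_{p,q}$ of the free product, and (3) follows.

Condition (3) implies (1) by Theorem \ref{th.red}. Finally, if $m$ is a product of two distinct primes, then $\Delta_C$ is a power of $\Phi_m$ by Theorem \ref{th.Zariski}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.pq}]
The necessity has just been explained. Assume that $\Delta_{p,q}\mid\Delta_C$. By \cite{D1,D2}, we can also assume that $m=pq>6$. The roots of $\Delta_{p,q}$ are the numbers $\zeta^i$ with $p\nmid i$ and $q\nmid i$, or, equivalently, the $m$-th roots of unity whose order divides neither $p$ nor $q$.

Put $j=\nu(m)$ and choose $j'$ as follows. If $m$ is odd, let $j'=(m+c)/2$, where $c$ is the smallest element of $\{3,5,7\}\sminus\{p,q\}$. If $m$ is even, say $p$ is even, let $j'=m/2+2$ for $p=8$ and $j'=m/2+4$ otherwise. In all cases $m/2<j'<m$, $j'\ne j$, and both $\zeta^j$ and $\zeta^{j'}$ are roots of $\Delta_{p,q}$. By \eqref{eq.nu}, one has $j+j'\le m+6$, and $j+j'=m+2$ if $p$ and $q$ are odd and at least $5$.

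Take nonzero forms $\omega\in V_j\cup V_{m-j}$ and $\omega'\in V_{j'}\cup V_{m-j'}$. They are linearly independent, and $\omega\wedge\omega'=0$ by Lemma \ref{l.wedge}. Thus $\omega$ is primitive and fibered. By Proposition \ref{p.normal}, the curve is of some torus type $(p',q')$ with $p'q'=m$, so that $F=f^{p'}+g^{q'}$. The ramification indices of $B\to\PP^1$ are $p'$, $q'$, and $m$.

It remains to show that $\{p',q'\}=\{p,q\}$. On the curve $u^{p'}+v^{q'}=1$, the form $p'v\,du-q'u\,dv=p'\,du/v^{q'-1}$ is holomorphic, including at infinity. Its pull-back is the nonzero form
\[
\omega_0=\frac{p'g\,df-q'f\,dg}{w^{p'+q'}}\in V_{p'+q'}.
\]
It vanishes on the members of the pencil and therefore comes from $B$.

Suppose that $\{p',q'\}\ne\{p,q\}$. Then one of $p',q'$, say $p'$, divides neither $p$ nor $q$. In particular, $p'$ is not a prime power, and $p'\ge6$. Put $i=q'\nu(p')$. The number $\zeta^i$ has order $p'$ and is a root of $\Delta_{p,q}$. Hence there is a nonzero form $\omega''\in V_i\cup V_{m-i}$. We claim that $i+p'+q'\le m+2+\tp(C)$, that is,
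\[
q'\bigl(p'-\nu(p')-1\bigr)\ge p'-2-\tp(C).
\]
Indeed, the left hand side is always at least $2(p'/2-3)=p'-6$, which suffices if $\tp(C)\ge4$. If $m$ is odd, it is at least $3(p'-3)/2\ge p'-2$.

By Lemma \ref{l.wedge}, $\omega''\wedge\omega_0=0$, and $\omega''$ comes from $B$. On the other hand, $q'\mid i$, so that $\zeta^{\pm i}$ are not eigenvalues in $H^1(B)$, see Section \ref{s.line}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.mult}]
Put $j=\nu(m)$, so that $s(C)=\dim V_j+\dim V_{m-j}$. No two linearly independent forms in $V_j\cup V_{m-j}$ can have zero product. Indeed, they would come from a curve $B$ with $k-2\ge2$, contrary to \eqref{eq.irr}.

If $m\not\equiv2\bmod4$, then $2j\le m+2$. All these products vanish by Lemma \ref{l.wedge}, and hence $s(C)\le1$.

Let $m\equiv2\bmod4$ and $s(C)\ge4$. All products involving $V_{m-j}$ still vanish; hence $V_{m-j}=0$ and $\dim V_j\ge4$. Since $2j=m+4$, Lemma \ref{l.wedge} and \eqref{eq.cross} give a linear map from $\bigwedge^2V_j$ to the three-dimensional space of linear forms. The Grassmannian of planes in $V_j$ has dimension at least $4$, so it meets the projectivized kernel of this map. We obtain two independent forms with zero product, a contradiction.
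\end{proof}

\begin{remark}
Let $m\ge9$ be odd and prime to $5$. One can use $(m\pm5)/2$ instead of $(m\pm3)/2$ in the proof of Theorem \ref{th.red}. Then $j+j'\le m+3$, and the conclusion holds for all curves with $\tp(C)\ge1$. Thus, in degree $3q$ with $q\ge7$ a prime, an irreducible curve with $\Delta_C\ne1$ is of torus type or free. We do not know whether the second alternative is needed.
\end{remark}

\section{Two curves that are not of torus type}\label{S.examples}

\subsection{The statement}

\begin{theorem}\label{th.examples}
For $q=4$ and $q=5$, there is an irreducible curve $C$ of degree $m=3q$ such that $\Delta_{3,q}\mid\Delta_C$ and $C$ is not of torus type.
\end{theorem}

Let $B$ be the smooth projective model of $y^3=x^q+1$, with the action $(x,y)\mapsto(\zeta^3x,\zeta^qy)$. We construct $C$ so that $Z$ dominates the symmetric square of $B$.

\subsection{Pairs of points}
Let $a,b,c,v$ be variables of weights $3$, $6$, $q$, $q-3$. Put $x_\pm=a\pm\sqrt b$ and $y_\pm=c\pm v\sqrt b$. Define weighted homogeneous polynomials $F_0$ and $K$ by
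\[
y_\pm^3-x_\pm^q=F_0\pm K\sqrt b.
\]
Explicitly, for $q=4$,
\begin{align*}
F_0&=c^3+3cv^2b-a^4-6a^2b-b^2,&K&=3c^2v+v^3b-4a^3-4ab,\\
\intertext{and for $q=5$,}
F_0&=c^3+3cv^2b-a^5-10a^3b-5ab^2,&K&=3c^2v+v^3b-5a^4-10a^2b-b^2.
\end{align*}
Let $X=\{K=0\}\subset\C^4$.

\begin{lemma}\label{l.irr}
Let $\rho\colon\C^3\to X$ be a polynomial map that is injective outside a hypersurface $S$. Assume that $F_1=F_0\circ\rho$ is nonconstant and does not vanish identically on any component of $S$. Then the polynomial $F_1$ is irreducible.
\end{lemma}

\begin{proof}
The set $X\cap\{b\ne0\}$ is the quotient of the smooth threefold
\[
y_+^3-x_+^q=y_-^3-x_-^q,\qquad x_+\ne x_-,
\]
by a free involution. On this threefold, the divisor of $F_0$ is an open subset of the square of the curve $y^3=x^q$; it is reduced and irreducible. The set $\{K=F_0=b=0\}$ is given by $c^3=a^q$ and $3c^2v=qa^{q-1}$, and has dimension one. Hence $D=X\cap\{F_0=0\}$ is an irreducible surface. At its general point, $X$ is smooth and $F_0$ has a simple zero.

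Let $T$ be a component of $\{F_1=0\}$. Then $\rho$ is injective on $T\sminus S$, and the image contains a dense open subset of $D$. Since $\rho$ is injective outside $S$, there is only one such component. Near a general point of $T$, the map $\rho$ is an injective holomorphic map between three-dimensional manifolds, hence a local isomorphism. Therefore $F_1$ has a simple zero along $T$.
\end{proof}

\subsection{The parametrizations}\label{s.param}
We construct maps $\rho$ that satisfy the hypotheses of Lemma \ref{l.irr} and respect the weights. The coordinates $(u_0,u_1,u_2)$ in $\C^3$ have weights $(1,1,e)$, where $e=3$ for $q=4$ and $e=2$ for $q=5$.

\emph{The case $q=4$.} Choose $\gamma$ with $48\gamma^2=1$ and put
\[
v=u_0,\qquad a=\frac{u_2+u_0^3}4,\qquad c=\gamma u_0^4+u_1u_2,\qquad b=\frac{3c^2v-4a^3}{u_2}.
\]
The numerator of $b$ vanishes at $u_2=0$, so that $b$ is a polynomial. One has $K=3c^2v-4a^3-bu_2=0$. Outside $S=\{u_2=0\}$, the values of $v$, $a$, $c$ determine $u_0$, $u_2$, $u_1$. On $S$, the functions $v$, $a$, $c$ do not depend on $u_1$, whereas $b=6\gamma u_0^5u_1-\frac3{16}u_0^6$. Hence $F_1|_S$ has degree two in $u_1$ and is not zero.

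\emph{The case $q=5$.} Put $\beta=b+5a^2-v^3/2$, and choose $\lambda,\mu$ with
\[
\lambda^2=(10+2\sqrt5)^{-1},\qquad\mu^2=(10-2\sqrt5)^{-1}.
\]
The equation $K=0$ takes the form
\begin{equation}\label{eq.norm}
\beta^2-3c^2v=20(a^2-\lambda^2v^3)(a^2-\mu^2v^3).
\end{equation}
Let $v=u_2$ and $z=\sqrt v$, and put
\[
r=\lambda v+u_1(z-u_0),\qquad a=\lambda u_0v+u_1(v-u_0^2),
\]
so that $(u_0+z)r=a+\lambda z^3$. Define $\beta,c\in\C[u_0,u_1,v]$ by
\begin{equation}\label{eq.beta}
\beta+\sqrt3\,cz=\sqrt{20}\,(u_0-z)\,r\,(a+\mu z^3).
\end{equation}
Multiplying \eqref{eq.beta} by its conjugate under $z\mapsto-z$, we obtain \eqref{eq.norm}. This defines $\rho$.

Let $S=\{v(v-u_0^2)=0\}$. Since $\lambda,\mu\ne0$ and $\lambda\ne-\mu$, for given $a$ and $v\ne0$ one can choose the sign of $z$ so that $(a+\lambda z^3)(a+\mu z^3)\ne0$. Then the relation
\[
\frac{u_0-z}{u_0+z}=\frac{\beta+\sqrt3\,cz}{\sqrt{20}\,(a+\lambda z^3)(a+\mu z^3)}
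\]
determines $u_0$. If also $v\ne u_0^2$, then $a$ determines $u_1$. Thus $\rho$ is injective outside $S$.

On $\{v=0\}$, one has
\[
a=-u_0^2u_1,\qquad b=(\sqrt{20}-5)a^2,\qquad \sqrt3\,c=-2\sqrt{20}\,u_0^3u_1^2.
\]
Hence $F_1=c^3-\mathrm{const}\cdot a^5$ is not zero there. On $\{v=u_0^2\}$, one has $a=\lambda u_0^3$. Substituting $z=\pm u_0$ into \eqref{eq.beta}, we get
\[
\beta+\sqrt3\,cu_0=0,\qquad\beta-\sqrt3\,cu_0=2\sqrt{20}\,(\lambda-\mu)u_0^5(\lambda u_0-2u_1).
\]
Thus $b$ and $c$ have degree one in $u_1$, and the restriction of $F_1$ has degree three. Again, it is not zero.

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{th.examples}]
By Lemma \ref{l.irr} and Section \ref{s.param}, the polynomial $F_1$ is irreducible and weighted homogeneous of degree $m$. For a general $\kappa\in\C$, put
\[
F(x_0,x_1,x_2)=F_1(x_0,x_1,x_2^e+\kappa x_0^e).
\]
This is a form of degree $m$, not divisible by $x_0$. Since $m>e$, the function $u_2$ is nonconstant on the irreducible curve $F_1(1,u_1,u_2)=0$. Hence $u_2-\kappa$ has a simple zero on this curve, and the equation $x_2^e=u_2-\kappa$ is irreducible over its function field. It follows that $F$ is irreducible. Let $C=\{F=0\}$.

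By construction, $y_\pm^3-x_\pm^q=F$. The pair of points $(x_\pm/w^3,y_\pm/w^q)$ therefore defines an equivariant rational map $Z\dashrightarrow\operatorname{Sym}^2B$. This map is dominant, because $\rho$ is generically injective on $\{F_1=1\}$. Recall that
\[
H^0(\operatorname{Sym}^2B,\Omega^1)=H^0(B,\Omega^1),\qquad H^0(\operatorname{Sym}^2B,\Omega^2)=\textstyle\bigwedge^2H^0(B,\Omega^1).
\]
Thus $H^0(B,\Omega^1)$ embeds equivariantly into $H^0(\tZ,\Omega^1)$, and any two linearly independent forms in the image have nonzero product. The characteristic polynomial on $H^1(B)$ is $\Delta_{3,q}$. Hence $\Delta_{3,q}\mid\Delta_C$.

By Theorem \ref{th.mult}, $s(C)=1$. Consequently, the sum $V$ of all spaces $V_j$ with $j$ prime to $m$ has dimension $\frac12\deg\Phi_m\ge2$ and lies in the image above. In particular, $V\wedge V\ne0$. If $C$ were of torus type, then, since $s(C)=1$, the whole space $V$ would be pulled back from a curve, as in the proof of Proposition \ref{p.easy}. This would give $V\wedge V=0$. Hence $C$ is not of torus type.
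\end{proof}

\end{document}
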